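\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\W}{\mathbf W}
\newcommand{\M}{\mathrm M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Gradient estimates for quasilinear elliptic equations\\ in Morrey spaces with weights beyond the class $A_{q/p}$}
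\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove interior gradient estimates in weighted Morrey spaces for equations $\dv\A(x,u,\nabla u)=\dv\F$ of $p$-Laplacian type, with $\A$ continuous in $u$ and of small mean oscillation in $x$. The estimates of Di Fazio and Nguyen control $\nabla u$ by the Hardy--Littlewood maximal function of $|\F|^{p'}$, and therefore need an $A_{q/p}$ weight on the data. We show that a smaller maximal function suffices. For $p<n$, an $A_{q/p}$ weight may then be divided by $V^{q/p}$, where $V$ is any positive $p$-superharmonic function, whatever the ellipticity constant. There is an analogue for $p>n$. For the weights $|x|^\gamma$, $\gamma\ge0$, the result is optimal: for $1<p<q$, the weighted $L^q$ estimate in $\R^n$ holds for all autonomous equations of this type if and only if $\gamma\le q\max\{1,\frac{n-1}{p-1}\}-n$. We also find the exact range in Morrey spaces.
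\end{abstract}

\section{Introduction}
This paper concerns the weights for which gradient estimates hold for the equation
\begin{equation}\label{eq}
\dv\A(x,u,\nabla u)=\dv\F\quad\text{in }B_{10}\subset\R^n,\qquad n\ge2.
\end{equation}
Let $1<p<\infty$ and let $K\subset\R$ be a closed interval, possibly unbounded. The map $\A:B_{10}\times K\times\R^n\to\R^n$ is Carath\'eodory, is differentiable in $\xi\ne0$, and satisfies
\begin{gather}
\partial_\xi\A(x,z,\xi)\eta\cdot\eta\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2,\qquad
|\A(x,z,\xi)|+|\xi||\partial_\xi\A(x,z,\xi)|\le\Lambda|\xi|^{p-1},\label{str}\\
|\A(x,z_1,\xi)-\A(x,z_2,\xi)|\le\Lambda|\xi|^{p-1}\omega(|z_1-z_2|),\label{cont}
\end{gather}
where $\omega$ is nondecreasing and $\omega(0+)=0$. The dependence on $x$ is restricted by
\begin{equation}\label{small}
\fint_B\sup_{\xi\ne0}\frac{|\A(x,z,\xi)-\fint_B\A(y,z,\xi)\,dy|}{|\xi|^{p-1}}\,dx\le\delta
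\quad\text{for $z\in K$ and balls $B\subset B_5$ of radius at most $1$}.
\end{equation}
We assume $\F\in L^{p'}(B_{10})$ and write $f=|\F|^{1/(p-1)}$, extended by zero. Solutions belong to $W^{1,p}_{loc}(B_{10})$, take values in $K$, and satisfy
\begin{equation}\label{bmo}
\fint_B\Big|u-\fint_Bu\Big|\,dx\le M_0\quad\text{for all balls }B\subset B_5.
\end{equation}
This holds if $|u|\le M_0$. When $\omega\equiv0$ we allow $M_0=\infty$.

For fields independent of $z$, $L^q$ estimates with $q\ge p$ go back to Iwaniec \cite{I} and Caffarelli--Peral \cite{CP}. Mengesha and Phuc \cite{MP} proved them with weights in the Muckenhoupt class $A_{q/p}$. Dependence on $z$ was treated in \cite{NP,BPS} for bounded solutions and by Phan \cite{Ph} for BMO solutions. Di Fazio and Nguyen \cite{DN} obtained two-weight Morrey estimates under \eqref{str}--\eqref{small}, and Nguyen \cite{N} extended them to the boundary. They bound $\nabla u$ by $\M(f^p)^{1/p}$, where $\M$ is the Hardy--Littlewood maximal operator, and this is why the class $A_{q/p}$ appears. For fields independent of $z$, Adimurthi and Phuc \cite{AP} lowered the exponent $p$ in this maximal function by a small amount depending on $\Lambda$. They proposed $A_{q/(p-1)}$ as the right class, in line with a conjecture of Iwaniec that has since been disproved by Schikorra \cite{S}.

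We enlarge the class of weights in another way, and for $p\neq n$ the gain does not shrink as $\Lambda\to\infty$. We use the spaces of \cite{DN}. For a weight $w$, a positive function $\varphi$ on balls, and $0<q<\infty$, put
\[
\|g\|_{\cM^{q,\varphi}_w(U)}=\sup_{x\in U,\ 0<r\le\diam U}\Big(\frac{\varphi(B_r(x))}{w(B_r(x))}\int_{B_r(x)\cap U}|g|^qw\Big)^{1/q}.
\]
We write $\varphi\in\mathcal B_+$ if there are $\alpha,C_\varphi>0$ such that $\varphi(B_r(x))\le C_\varphi(r/t)^\alpha\varphi(B_t(x))$ for all $x$ and $r\le t$. The choice $\varphi(B)=w(B)$ gives $L^q_w$, and it lies in $\mathcal B_+$ when $w\in A_\infty$.

\begin{definition}\label{def}
Let $\e_0=\e_0(n,p,\Lambda)>0$ be the constant of Theorem~\ref{key}, and fix any $\vartheta\in(0,1)$. A \emph{basic weight} is a positive multiple of one of the following functions:
\begin{enumerate}
\item[(I)] if $p<n$: $V^{-1-\e_0}$, with $V$ positive and $p$-superharmonic in $\R^n$;
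\item[(II)] if $p\ge n$: $\min\{|x-x_0|,R\}^{p-n+\e_0}$, with $x_0\in\R^n$ and $0<R\le\infty$;
\item[(III)] if $p>n$: $(k+\M_d\mu)^{-\vartheta(p-1)}$, with $k\ge0$ and $d=\frac{p-n}{p-1}$. Here $\mu$ is a nonzero positive measure and $\M_d\mu(x)=\sup_{r>0}r^{-d}\mu(B_r(x))\not\equiv\infty$.
\end{enumerate}
Let $\cR=\{\rho^t:\rho\text{ basic},\ 0\le t\le1\}$, and define
\[
\|g\|_{\rho,B}=\Big(\frac1{\rho(B)}\int_B|g|^p\rho\Big)^{1/p},\qquad
\cN_B(g)=\inf_{\rho\in\cR}\|g\|_{\rho,B},\qquad
\cN g(x)=\sup_{B\ni x}\cN_B(g).
\]
\end{definition}

Since $1\in\cR$, we have $\cN g\le\M(|g|^p)^{1/p}$, with $\M$ uncentered. The two can differ by a power. For $g=\chi_{B_1}$ the right side decays like $|x|^{-n/p}$, while the choice $\rho=|x|^{p\kappa-n}$ gives $\cN g\le C|x|^{-\kappa}$, where
\[
\kappa=\max\Big\{1,\frac{n-1}{p-1}\Big\}.
\]
Note that $\kappa>n/p$ unless $p=n$. Our first result is the following.

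\begin{theorem}\label{T1}
Let $0<q<\infty$, $w\in A_\infty$, and $\varphi\in\mathcal B_+$ with $\sup_{x\in B_1}\varphi(B_2(x))<\infty$. Put $s=\min\{1,p-1\}$. There is $\delta>0$ such that, if \eqref{eq}--\eqref{bmo} hold, then
\[
\|\nabla u\|_{\cM^{q,\varphi}_w(B_1)}\le C\big(\|\nabla u\|_{L^s(B_5)}+\|\cN f\|_{\cM^{q,\varphi}_w(B_5)}\big).
\]
The constant $\delta$ depends only on $n,p,q,\Lambda,\omega,M_0,\vartheta,[w]_{A_\infty},\alpha,C_\varphi$. The constant $C$ depends also on $\sup_{x\in B_1}\varphi(B_2(x))$.
\end{theorem}

\begin{theorem}[two-weight estimate]\label{T2}
In Theorem~\ref{T1} let $q>p$. Let $v$ be a weight and $\phi$ a positive function on balls. Suppose that, for some $\rho\in\cR$ and $w_0\in A_{q/p}$,
\begin{equation}\label{two}
C_*^{-1}w\le\rho^{q/p}w_0\le C_*v,\qquad
\frac{v(2B)}{w(2B)\phi(2B)}\le\frac{C_*}{\varphi(B)}\quad\text{for all balls }B.
\end{equation}
Then, with $C$ depending also on $C_*$ and $[w_0]_{A_{q/p}}$,
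\[
\|\nabla u\|_{\cM^{q,\varphi}_w(B_1)}\le C\big(\|\nabla u\|_{L^s(B_5)}+\|f\|_{\cM^{q,\phi}_v(B_{10})}\big).
\]
\end{theorem}

\begin{remark}
For $n\ge2$, the estimates of \cite[Theorems 1.2 and 1.3]{DN} follow by taking $\rho=1$; the joint Muckenhoupt condition assumed there implies $w\le Cv$, so one can take $w_0=v$. The additional unweighted Morrey norm of $\M(f^p)$ in the first of those theorems is not needed, nor is the monotonicity of $\phi$ in the second. The dependence of $\delta$ on $\alpha$ is not listed in \cite{DN}, but it enters the proof there and cannot be avoided: $x_1|x|^{-\e}$ solves a linear equation whose coefficients are within $C\e$ of the identity.
\end{remark}

For an example, let $S$ be an unbounded Ahlfors regular set of dimension $m<n$, and let $w=v=\dist(\cdot,S)^\gamma$. This weight is in $A_{q/p}$ exactly when $0<\gamma+n-m<q\frac{n-m}p$. Use the $p$-superharmonic potential of $\mu=\mathcal H^m|_S$ if $m<n-p$, and $\M_d\mu$ if $m<d$. Theorem~\ref{T2} then gives the $L^q_w$ estimate whenever
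\[
0<\gamma+n-m<q\max\Big\{\frac{n-m}p,\ \frac{n-m-1}{p-1},\ 1-m\Big\}.
\]

For power weights we obtain a complete answer. Fix $0\le\nu<n$, and let $X(w,U)$ be the space $\cM^{q,\varphi}_w(U)$ with $\varphi(B_r(x))=r^{-\nu}w(B_r(x))$. For $\nu=0$ this is $L^q_w(U)$.

\begin{theorem}[exact range for power weights]\label{T3}
Let $1<p<q<\infty$, $\gamma\ge0$, and $w_R=\min\{|x|/R,1\}^\gamma$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\gamma\le\nu+\kappa q-n$.
\item[(b)] For all $\Lambda,\omega,M_0$ there are $\delta,C>0$ such that \eqref{eq}--\eqref{bmo} imply
\[
\|\nabla u\|_{X(w_R,B_1)}\le C\big(\|\nabla u\|_{L^p(B_{10})}+\|f\|_{X(w_R,B_{10})}\big)\quad\text{for all }0<R\le1.
\]
\item[(c)] For every $\A=\A(\xi)$ satisfying \eqref{str} with some $\Lambda$, there is $C$ such that
\[
\|\nabla u\|_{X(|x|^\gamma,\R^n)}\le C\|f\|_{X(|x|^\gamma,\R^n)}
\]
whenever $\dv\A(\nabla u)=\dv\F$ in $\R^n$ and $\nabla u,f\in L^p(\R^n)$.
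\end{enumerate}
If (a) fails, the left side in (c) can be infinite for a bounded solution with $\F\in C_c^\infty$.
\end{theorem}

The parameter $R$ in (b) prevents the unweighted energy on the right from hiding the behavior at the origin. For $n=3$, $p=2$, $\nu=0$, the exact range is $\gamma\le2q-3$, while $A_{q/p}$ gives $\gamma<\frac32q-3$. The range in (a) with $\nu=0$ is smaller than that of $A_{q/(p-1)}$ if $p<n+1$, and larger if $p>n+1$. Theorem~\ref{T3} also shows that $\e_0$ cannot be chosen independently of $\Lambda$. For general weights we prove only that \eqref{two} is sufficient. We do not know a necessary and sufficient condition, and our results do not contain the small gain in \cite{AP}.

The main difficulty is that smallness of $\cN_B(f)$ gives no bound on $\fint_Bf^p$. So $u$ need not be close in energy to any solution of the homogeneous equation. We prove a weighted energy estimate which confines the excess energy to the set where $\rho$ is small, and then we cut this set out. For $p<n$ the estimate combines a Picone-type test function (cf.\ \cite{AH}) with the commutator theorem; the use of commutators near the natural exponent is due to Iwaniec and Sbordone \cite{IS}. After that we follow the scheme of \cite{CP}. The variable $z$ is handled by distinguishing small from large amplitudes, as in \cite{BPS,DN}.

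Section~\ref{S2} contains the weighted energy estimate, and Section~\ref{S3} the bounds for $\cN$. In Section~\ref{S4} we approximate $\nabla u$ by bounded gradients. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S5}, and Theorem~\ref{T3} in Section~\ref{S6}.

\section{Preliminaries and a key result}\label{S2}
\subsection{Classical estimates}
We write $\av g_{t,E}=(\fint_E|g|^t)^{1/t}$, $s=\min\{1,p-1\}$ and $\bar p=\max\{2,p\}$. In Sections~\ref{S2} and~\ref{S4}, constants depend only on $n,p,\Lambda,\vartheta$ unless stated otherwise. The symbol $\ba(x,\xi)$ denotes a Carath\'eodory field satisfying \eqref{str}. Such a field satisfies
\begin{equation}\label{mono}
(\ba(x,\xi)-\ba(x,\eta))\cdot(\xi-\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.
\end{equation}
By H\"older's inequality, in $L^p$ of any measure,
\begin{equation}\label{mono2}
\|\xi-\eta\|_p^{\bar p}\le C(\|\xi\|_p+\|\eta\|_p)^{\bar p-p}\int(\ba(x,\xi)-\ba(x,\eta))\cdot(\xi-\eta).
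\end{equation}
Solutions of $\dv\ba(x,\nabla h)=\dv\F$ satisfy Caccioppoli's inequality in the form
\begin{equation}\label{cacc}
\av{\nabla h}_{p,B_r}\le Cr^{-1}\av{h-c}_{1,B_{2r}}+C\av f_{p,B_{2r}}\qquad(c\in\R),
\end{equation}
and likewise on cubes. If $\F=0$, Harnack's inequality holds, and for some $p_0>p$ and $\alpha_0>0$,
\begin{equation}\label{reg}
\av{\nabla h}_{p_0,B}\le C\av{\nabla h}_{s,2B},\qquad \osc_Bh\le CT^{-\alpha_0}\av{h-c}_{1,TB}\quad(T\ge2).
\end{equation}
See \cite[Chapters 6, 7]{G}. If moreover $\ba$ is independent of $x$, then $\sup_B|\nabla h|\le C\av{\nabla h}_{p,2B}$ \cite{T}.

Now let $p<n$. Let $\bb(x,\xi)$ be a Carath\'eodory field satisfying \eqref{mono}, $|\bb(x,\xi)|\le C|\xi|^{p-1}$, and $\bb(x,t\xi)=|t|^{p-2}t\,\bb(x,\xi)$. Let $V>0$ be $\bb$-superharmonic in $\R^n$, with $\mu=-\dv\bb(x,\nabla V)$. The Kilpel\"ainen--Mal\'y theorem \cite{KM} and the weak Harnack inequality \cite{HKM} give
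\begin{gather}
V\approx\inf_{\R^n}V+\W\mu,\qquad \W\mu(x)=\int_0^\infty\Big(\frac{\mu(B_r(x))}{r^{n-p}}\Big)^{\frac1{p-1}}\frac{dr}r,\label{KM}\\
\av V_{t,B}\le C_t\inf_BV\qquad\text{for }0<t<\tfrac{n(p-1)}{n-p}.\label{WH}
\end{gather}
For $\beta>1-p$ and $\psi\in C_c^\infty$ we also have the Hardy inequality
\begin{equation}\label{hardy}
\int|\psi|^p|\nabla\log V|^pV^{-\beta}\le C(\beta+p-1)^{-p}\int|\nabla\psi|^pV^{-\beta}.
\end{equation}
To see this, test the supersolution $V_k=\min\{V,k\}$ with $|\psi|^pV_k^{1-p-\beta}$ and let $k\to\infty$. For $\beta\ge0$ the inequality extends to all compactly supported $\psi\in W^{1,p}$.

\subsection{Properties of the weights in $\cR$}
We shall choose $\e_0\le1$, and also $1+\e_0\le\sqrt{n/(n-p)}$ if $p<n$. Put $s_1=s/(p-s)=\min\{p-1,\frac1{p-1}\}$.

\begin{lemma}\label{basic}
The weights $\rho^{-s_1}$, $\rho\in\cR$, are uniformly in $A_1$. If $p<n$, so are the weights $\rho^{1-p}$. Consequently each $\rho\in\cR$ is doubling with a uniform constant, and
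\begin{equation}\label{comp}
\sup_B\rho\le C\fint_B\rho,\qquad \av g_{s,B}\le C\|g\|_{\rho,B}\le C\av g_{p,B}.
\end{equation}
Restricting the infimum in $\cN_B$ to basic weights changes it by at most a constant factor.
\end{lemma}
\begin{proof}
For type (I) use \eqref{WH}. For type (II) note that $(p-n+\e_0)s_1\le1<n$. For type (III), let $x$ lie in a ball $B$ of radius $r$. Radii at least $r$ contribute at most $C\inf_B\M_d\mu$ to $\M_d\mu(x)$. Smaller radii contribute at most $\int_{2B}|x-y|^{-d}d\mu(y)$, whose mean over $B$ is at most $Cr^{-d}\mu(2B)\le C\inf_B\M_d\mu$. So $\M_d\mu\in A_1$, which suffices.

It follows that $\rho\in A_{1+1/s_1}$, and \eqref{comp} follows from the inequalities of Jensen and H\"older. Finally, $\rho/\sup_B\rho\le(\rho/\sup_B\rho)^t$ on $B$ for $0\le t\le1$, so $\|g\|_{\rho,B}\le C\|g\|_{\rho^t,B}$.
\end{proof}

Weights of type (I) need not lie in $A_p$, but they support a Poincar\'e inequality.

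\begin{lemma}\label{poin}
Let $\rho$ be of type (I) and $u\in W^{1,p}(2B)$. There are $c\in\R$ and $y\in W_0^{1,p}(2B)$ such that $y=(u-c)\rho^{1/p}$ in $B$ and $\int|\nabla y|^p\le C\int_{2B}|\nabla u|^p\rho$.
\end{lemma}
\begin{proof}
Normalize so that $B=B_1$, $\rho=V^{-1-\e_0}$, $\inf_{B_2}V=1$, $\int_{B_2}|\nabla u|^p\rho=1$, and $0$ is a median of $u$ on $B_2$. With $\beta=(p-1)/2$, \eqref{WH} and \eqref{hardy} give $\int_{B_2}V^\beta(1+|\nabla\log V|^p)\le C$.

For $t\ge1$, let $\bar u$ be the truncation of $u$ at the levels $\pm t^2$. Then $0$ is a median of $g=(1-V/t)_+\bar u$, so
\[
\int_{B_2}|g|^p\le C\int_{B_2}|\nabla g|^p\le C(t^2+t^{2p-\beta}).
\]
We have $|g|\ge t^2/2$ where $|u|\ge t^2$ and $V\le t/2$. Hence $|B_2\cap\{|u|\ge t^2\}|\le Ct^{-\beta}$.

Fix an integer $k\ge2$ so large that $r=(k/n+1/p^*)^{-1}<\beta/2$, where $p^*=np/(n-p)$. Then $y_0=u\rho^{1/p}$ satisfies $\|y_0\|_{L^r(B_2)}\le C$. Let $\chi\in C_c^\infty(B_2)$ be a cutoff equal to $1$ on $B_1$, and put $y=\chi^ky_0$. By \eqref{hardy} with $\psi=\chi^ku$, and by H\"older's inequality,
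\[
\|\nabla y\|_p\le C\|\nabla(\chi^ku)\|_{L^p_\rho}\le C+C\|\chi^{k-1}y_0\|_p\le C+C\|y\|_{p^*}^{1-1/k}\|y_0\|_{L^r(B_2)}^{1/k}.
\]
Sobolev's inequality completes the proof.
\end{proof}

\subsection{A weighted energy estimate}
The next theorem needs no regularity in $x$.

\begin{theorem}\label{key}
There is $\e_0=\e_0(n,p,\Lambda)>0$ with the following property. Let $u\in W^{1,p}(\R^n)$ and $\F\in L^{p'}(\R^n)$ have compact support, and let $\dv\ba(x,\nabla u)=\dv\F$ in $\R^n$. Then
\begin{equation}\label{energy}
\int|\nabla u|^p\rho\le C\int|\F|^{p'}\rho
\end{equation}
for $\rho=(1+\W\mu)^{-1-\e_0}$, with any Radon measure $\mu\ge0$, if $p<n$, and for $\rho=\min\{|x-x_0|,R\}^{p-n+\e_0}$, with $R<\infty$, if $p\ge n$.
\end{theorem}

\begin{proof}[Proof for $p<n$]
By dominated convergence we may assume that $\mu$ has compact support. Its mollifications $\mu_j$ at scale $1/j$ satisfy $\mu_j(B_r(x))\le\mu(B_{2r}(x))$ for $r\ge1/j$, and $\mu_j(B_r(x))\le C(rj)^n\mu(B_{2/j}(x))$ for $r<1/j$. Thus $\W\mu_j\le C\W\mu$, while $\liminf\W\mu_j\ge\W\mu$. By Fatou's lemma it is enough to treat $\mu\in C_c^\infty$.

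We first replace $\ba$ by a homogeneous field, a known device (see e.g.\ \cite[Lemma 2.6]{B}). Put $\xi=\nabla u$. For a small $c_0>0$, the vector $\tau=\ba(x,\xi)-c_0|\xi|^{p-2}\xi$ satisfies $\tau\cdot\xi\ge c_0|\xi|^p$. Let $e=\tau/(\tau\cdot\xi)^{1/p'}$, with $e=0$ where $\xi=0$, and set
\[
\bb(x,\zeta)=c_0|\zeta|^{p-2}\zeta+|\zeta\cdot e|^{p-2}(\zeta\cdot e)e.
\]
Since $|e|\le C$, this field has the properties required for \eqref{KM}--\eqref{hardy}. Also $\bb(x,\xi)=\ba(x,\xi)$.

Let $U\ge0$ be the solution of $-\dv\bb(x,\nabla U)=\mu$ with $U\in L^{p^*}$ and $\nabla U\in L^p$. By \eqref{KM}, $V=1+U$ is bounded and comparable to $1+\W\mu$. We may therefore take $\rho=V^{-\theta}$, $\theta=1+\e_0$. The constants below do not depend on $\e_0$. Put
\[
\eta=u\nabla\log V,\qquad z=u\rho,\qquad\sigma=\bb(x,\xi)-\F.
\]
Then $\dv\sigma=0$, $\eta\in L^p$ by \eqref{hardy}, and $\nabla z=\rho(\xi-\theta\eta)$. Testing $\dv\sigma=0$ with $z$ and with $z\log V$ gives
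\begin{equation}\label{id1}
\int\rho\,\sigma\cdot(\xi-\theta\eta)=0,\qquad \int\rho\,\sigma\cdot\eta=-\int(\log V)\,\sigma\cdot\nabla z.
\end{equation}
Next test the supersolution $V$ with $|u|^pV^{1-p-\theta}$, truncating $u$ first. By homogeneity this gives $\int\rho\,\bb(x,\eta)\cdot(p\xi-(p+\e_0)\eta)\ge0$. In particular,
\begin{equation}\label{id2}
\int\rho\,\bb(x,\eta)\cdot(\xi-\eta)\ge0.
\end{equation}

Let $\|\cdot\|$ be the norm of $L^p_\rho$, and let $P=\nabla\Delta^{-1}\dv$. Since $P\nabla z=\nabla z$ and $P\sigma=0$, the last integral in \eqref{id1} equals $\int\sigma\cdot[\log V,P]\nabla z$. By \eqref{WH}, $\|\log V\|_{BMO}\le C$ and $[\rho^{1-p}]_{A_1}\le C$. Commutators of Calder\'on--Zygmund operators with BMO functions are bounded on $L^p$ with an $A_p$ weight \cite{CRW,ABKP}. Hence
\begin{equation}\label{id3}
\Big|\int\rho\,\sigma\cdot\xi\Big|=\theta\Big|\int\rho\,\sigma\cdot\eta\Big|
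\le C\|\sigma\|_{L^{p'}_\rho}\|\nabla z\|_{L^p_{\rho^{1-p}}}=C\|\sigma\|_{L^{p'}_\rho}\|\xi-\theta\eta\|.
\end{equation}

Normalize $\|\xi\|+\|\eta\|=1$, and suppose that $\|\F\|_{L^{p'}_\rho}\le\e_0$. By \eqref{mono2}, \eqref{id2} and \eqref{id1},
\[
c\|\xi-\eta\|^{\bar p}\le\int\rho\,\bb(x,\xi)\cdot(\xi-\eta)=\int\rho\,\F\cdot(\xi-\theta\eta)+\e_0\int\rho\,\bb(x,\xi)\cdot\eta\le C\e_0.
\]
Then \eqref{id3} gives $\|\xi\|^p\le C\e_0^{1/\bar p}$. For small $\e_0$ this contradicts $1\le2\|\xi\|+\|\xi-\eta\|$. So $\|\F\|_{L^{p'}_\rho}>\e_0$, which proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof for $p\ge n$]
Take $x_0=0$, and put $I(r)=\int_{|x|>r}|\nabla u|^p$ and $J(r)=\int_{|x|>r}|\F|^{p'}$. Fix $r>0$. Let $h$, with $\nabla h\in L^p(\R^n)$, solve $\dv\ba(x,\nabla h)=\dv(\F\chi_{B_r})$, where all functions with gradient in $L^p$ are admitted as test functions. Since $p\ge2$, \eqref{mono} gives $\|\nabla u-\nabla h\|_p^p\le CJ(r)$.

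For $t>r$, testing with $(h-\max_{\partial B_t}h)_+\chi_{\{|x|>t\}}$ shows that $\sup_{|x|\ge t}h=\max_{\partial B_t}h$. The same holds for the infimum. Let $O(t)=\osc_{|x|\ge t}h$. Harnack's inequality for $h-\inf_{|x|\ge t}h$ on the connected set $\partial B_{2t}$ gives $O(2t)\le2^{-\beta}O(t)$, with $\beta=\beta(n,p,\Lambda)>0$. By \eqref{reg} and Poincar\'e's inequality, $O(2r)^p\le Cr^{p-n}\int_{|x|>r}|\nabla h|^p$.

Test with $\chi^p(h-\min_{\partial B_t}h)$, where $\chi$ vanishes on $B_t$ and equals $1$ outside $B_{2t}$. This gives $\int_{|x|>2t}|\nabla h|^p\le Ct^{n-p}O(t)^p$. Put $\e_0=\min\{1,\beta p/2\}$ and $a=p-n+\e_0$. Combining the estimates,
\[
I(Tr)\le CT^{-a-\e_0}I(r)+CJ(r)\qquad(T\ge4).
\]
Multiply by $ar^{a-1}$ and integrate over $(0,R/T)$. Since $\int_0^Rar^{a-1}I(r)\,dr=\int|\nabla u|^p\rho$, we get
\[
\int|\nabla u|^p\rho\le CT^{-\e_0}\int|\nabla u|^p\rho+CT^a\int|\F|^{p'}\rho.
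\]
Now choose $T$ large.
\end{proof}

\section{Weighted Morrey space estimates for $\cN$}\label{S3}
For $\rho\in\cR$ let $\M_\rho g(x)=\sup_{B\ni x}\|g\|_{\rho,B}$. This operator is sublinear, and by \eqref{comp},
\begin{equation}\label{conj}
(\cN g)^p\le(\M_\rho g)^p\le C\rho^{-1}\M(\rho|g|^p).
\end{equation}

\begin{proposition}\label{max1}
Under the assumptions of Theorem~\ref{T2}, we have $\|\cN g\|_{\cM^{q,\varphi}_w(B_5)}\le C\|g\|_{\cM^{q,\phi}_v(B_{10})}$ for all $g$ vanishing outside $B_{10}$.
\end{proposition}
\begin{proof}
By \eqref{conj}, \eqref{two} and Muckenhoupt's theorem for $w_0$, the operator $\M_\rho$ is bounded from $L^q_v$ to $L^q_w$. Let $g$ have norm $1$, and let $B=B_r(y)$ with $y\in B_5$ and $r\le10$. For $2r\le t\le20$, \eqref{two} then gives
\begin{equation}\label{loc}
\int\big(\M_\rho(g\chi_{B_t(y)})\big)^qw\le C\frac{v(B_t(y))}{\phi(B_t(y))}\le C\frac{w(B_t(y))}{\varphi(B)}.
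\end{equation}
In particular $\|g\|_{\rho,B_t(y)}^q\le C/\varphi(B)$. Since $\rho$ is doubling and $B_{10}\subset B_{20}(y)$, on $B$ we have
\[
\M_\rho(g\chi_{\R^n\setminus2B})\le C\sup_{2r\le t\le20}\|g\|_{\rho,B_t(y)}\le C\varphi(B)^{-1/q}.
\]
Combine this with \eqref{loc} for $t=2r$ and the doubling property of $w$.
\end{proof}

\begin{proposition}\label{max2}
If $q>p$ and $0\le\gamma\le\nu+\kappa q-n$, then $\cN$ is bounded on $X(w_R,\R^n)$, uniformly in $R>0$.
\end{proposition}
\begin{proof}
Let $D=\min\{|x|/R,1\}$ and $l=q/p$. There is $a_1>p\kappa-n$ such that $D^a$ is comparable to a member of $\cR$ for $0\le a\le a_1$. For $p\ge n$ this is clear, and for $p<n$ take $V=1+(R/|x|)^{(n-p)/(p-1)}$. Put $a=\min\{a_1,\gamma/l\}$ and $\beta=\gamma-al$. Then $0\le\beta<\nu+n(l-1)$.

Let $G=|g|^pD^{\gamma/l}$. Apply \eqref{conj} and split the integration at $|y|=|x|/2$:
\[
(\cN g)^pD^{\gamma/l}\le CD^{\beta/l}\M(GD^{-\beta/l})\le C\M G+C|x|^{\beta/l-n}\int_{|y|<|x|}G(y)|y|^{-\beta/l}dy.
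\]
We must bound both terms in the norm $\|G\|=\sup_{x,r}(r^{-\nu}\int_{B_r(x)}G^l)^{1/l}$. For the first, use \cite{CF}. If $\nu=0$, the second is bounded by Hardy's inequality, because $\beta<n(l-1)$. If $\nu>0$, H\"older's inequality on dyadic annuli bounds it by $C\|G\||x|^{(\nu-n)/l}$, and $|x|^{(\nu-n)/l}$ has finite norm.
\end{proof}

\section{Approximating gradients of solutions}\label{S4}
The aim of this section is the following result.

\begin{proposition}\label{approx}
There is $L=L(n,p,\Lambda,\vartheta)$ such that for each $\e>0$ there are $\delta>0$ and $T\ge2$, depending also on $\e,\omega,M_0$, with the following property. Assume \eqref{eq}--\eqref{bmo}. If $\lambda>0$, $B_{Tr}(y)\subset B_5$, and
\[
\av{\nabla u}_{s,B_t(y)}\le\lambda,\qquad\cN_{B_t(y)}(f)\le\delta\lambda\qquad\text{for }r\le t\le Tr,
\]
then $\av{(|\nabla u|-L\lambda)_+}_{s,B_r(y)}\le\e\lambda$.
\end{proposition}

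The main step is a comparison lemma for measurable coefficients.

\begin{lemma}\label{compare}
For each $\tau\in(0,1)$ there is $\delta=\delta(\tau,n,p,\Lambda,\vartheta)>0$ with the following property. Let $B$ have radius $r$, and let $u\in W^{1,p}(32B)$ solve $\dv\ba(x,\nabla u)=\dv\F$ with $\F\in L^{p'}(32B)$. If $\lambda>0$, $\av{\nabla u}_{s,32B}\le\lambda$ and $\cN_{32B}(f)\le\delta\lambda$, then there is $h\in W^{1,p}(B)$ such that $\av{\nabla u-\nabla h}_{s,B}\le\tau\lambda$ and
\begin{equation}\label{h}
\dv\ba(x,\nabla h)=0,\qquad\av{\nabla h}_{p,B}\le C\lambda,\qquad|B\cap\{|u-h|>\tau\lambda r\}|\le\tau|B|.
\end{equation}
\end{lemma}

Condition \eqref{str} and the class of basic weights are preserved under translations and dilations, and \eqref{str} is also preserved under $\ba\mapsto\lambda^{1-p}\ba(x,\lambda\xi)$. So we can normalize $B=B_1$ and $\lambda=1$. In the next two lemmas $u\in W^{1,p}$ solves $\dv\ba(x,\nabla u)=\dv\F$, $\F\in L^{p'}$, on the largest ball that appears, and $\sigma=\ba(x,\nabla u)-\F$.

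\begin{lemma}\label{local}
Let $\rho$ be of type (I) or (II), with $\sup_{B_{16}}\rho=1$. For $0<t\le1$,
\[
\int_{B_2}|\nabla u|^p\min\{\rho/t,1\}\le C\int_{B_{16}}|\nabla u|^p\rho+\frac Ct\int_{B_{16}}f^p\rho.
\]
\end{lemma}
\begin{proof}
We choose a shell $S=B_{r_0+1}\setminus B_{r_0}$, $r_0\in\{5,7\}$, and a weight $\rho'$ to which Theorem~\ref{key} applies, such that
\begin{equation}\label{rho'}
\rho'\le C\min\{\rho/t,1\},\qquad\rho'\ge c\min\{\rho/t,1\}\ \text{on }B_2,\qquad\rho'\le C\rho\ \text{on }S.
\end{equation}
For type (II), take $\rho'=\min\{\rho/t,1\}$ and a shell with $\dist(x_0,S)\ge1/2$. Then $\rho\approx1$ on $S$.

For type (I), take $r_0=5$. Write $\rho=V^{-\theta}$, $\theta=1+\e_0$, so that $\inf_{B_{16}}V=1$. Let $\mu=-\Delta_pV$, $\mu_1=\mu|_{B_3}$ and $\mu_2=\mu-\mu_1$. Put
\[
\rho'=\big(1+\W(t^{(p-1)/\theta}\mu+\mu_2)\big)^{-\theta}\approx(1+t^{1/\theta}V+\W\mu_2)^{-\theta}.
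\]
On $B_{16}$, the radii $r\ge1$ contribute at most $C\inf_{B_{16}}\W\mu\le C$ to $\W\mu$. Hence $\W\mu_2\le C$ on $B_2$, and $\W\mu_1\le C$ on $B_9\setminus B_4$. This proves \eqref{rho'}, and shows that $\rho'\le C\rho$ on all of $B_9\setminus B_4$.

There is a constant $c_1$ with $\int_S|u-c_1|^p\rho\le C\int_{B_{16}}|\nabla u|^p\rho$. This follows from Lemma~\ref{poin} for type (I), and from Poincar\'e's inequality on $S$ for type (II). Let $\chi\in C_c^\infty(B_{r_0+1})$ be a cutoff equal to $1$ on $B_{r_0}$. The function $g=\sigma\cdot\nabla\chi$ has integral zero. Bogovski\u\i's formula \cite[Section III.3]{Ga} gives $G\in W_0^{1,p'}(B_9)$ with
\[
\dv G=g,\qquad|G(x)|\le C\int_S|g(y)||x-y|^{1-n}dy\le C\M g(x)\quad(x\in B_9).
\]
We claim that $\int|G|^{p'}\rho'\le C\int_S|g|^{p'}\rho$. For type (II) this is the unweighted maximal theorem. For type (I), Lemma~\ref{basic} gives $\rho\in A_{p'}$, which handles $B_9\setminus B_4$. On $B_4$ we use $|G|\le C\|g\|_1\le C\|g\|_{L^{p'}_\rho}$.

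Extend $\ba$ by $|\xi|^{p-2}\xi$ outside $B_{16}$, and put $\tilde u=\chi(u-c_1)$. Since $\chi\sigma-G$ is divergence free, $\tilde u$ solves the equation in $\R^n$ with datum $\tilde\F=\ba(x,\nabla\tilde u)-\chi\sigma+G$. We have
\[
|\tilde\F|^{p'}\le C\big(f^p\chi_{B_9}+|G|^{p'}+(|\nabla u|^p+|u-c_1|^p)\chi_S\big).
\]
Apply Theorem~\ref{key} with the weight $\rho'$ and use \eqref{rho'}.
\end{proof}

\begin{lemma}\label{remove}
For each $\tau\in(0,1)$ there is $\delta>0$ such that, if $\rho$ is of type (I) or (II), $\|\nabla u\|_{\rho,16B}\le\lambda$ and $\|f\|_{\rho,16B}\le\delta\lambda$, then some $h$ satisfies \eqref{h} and $\|\nabla u-\nabla h\|_{\rho,B}\le\tau\lambda$.
\end{lemma}
\begin{proof}
Let $B=B_1$, $\lambda=1$ and $\sup_{B_{16}}\rho=1$. We write $o(1)$ for quantities that tend to zero with $\delta$, uniformly in $\ba,u,\F,\rho$. Lemma~\ref{local} with $t=\delta$ and $t=\sqrt\delta$, and the hypothesis on $f$, give
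\begin{equation}\label{three}
\int_{B_2}|\nabla u|^p\min\{\rho/\delta,1\}\le C,\qquad
\int_{B_2\cap\{\rho\le\sqrt\delta\}}|\nabla u|^p\rho=o(1),\qquad
\int_{B_2\cap\{\rho\ge\delta\}}f^p=o(1).
\end{equation}
For $\delta\le t\le\sqrt\delta/2$ put
\[
E=B_1\cap\{\rho<2t\},\qquad Z=B_2\cap\{t<\rho<2t\},\qquad\zeta=\min\{(\rho/t-1)_+,1\}.
\]
Lemma~\ref{basic} gives $|E|\le Ct^{s_1}=o(1)$. Also $|\nabla\zeta|\le2|\nabla\log\rho|\chi_Z$ on $B_2$. We claim that $t$ and a constant $c$ can be chosen so that
\begin{equation}\label{band}
\int_Z|\nabla u|^p+\int_{B_1}|u-c|^p|\nabla\zeta|^p=o(1),
\end{equation}
and so that for each $\psi\in C_c^\infty(B_1)$ there is $k\in\R$ with
\begin{equation}\label{test}
k+\zeta(\psi-k)\in W_0^{1,p}(B_2),\qquad\|(\psi-k)\nabla\zeta\|_p\le C\|\nabla\psi\|_p.
\end{equation}

For type (I), $\min\{\rho/\delta,1\}$ is comparable to the basic weight $(1+\delta^{1/\theta}V)^{-\theta}$. Apply Lemma~\ref{poin} with this weight, and then \eqref{hardy} with $\beta=0$ to the resulting function $y$. We obtain $c$ with
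\[
\int_{B_1\cap\{\rho\ge\delta\}}|u-c|^p|\nabla\log\rho|^p\le C.
\]
The number of disjoint sets $Z$ available is of order $\log(1/\delta)$, so one of them satisfies \eqref{band}. Property \eqref{test} holds with $k=0$ by \eqref{hardy}.

For type (II), choose $t$ in the same way so that $\int_Z|\nabla u|^p=o(1)$. If $E$ is empty, take $c=k=0$. Otherwise $\{\rho<2t\}$ is a ball of radius $o(1)$ that meets $B_1$, and $Z$ is an annulus with fixed ratio of radii. Let $c$ and $k$ be the means of $u$ and $\psi$ over $Z$, and use Poincar\'e's inequality on $Z$. This proves the claim.

Set $\tilde u=c+\zeta(u-c)\in W^{1,p}(B_1)$. It equals $u$ outside $E$. By \eqref{three} and \eqref{band},
\[
\|\nabla\tilde u\|_{L^p(B_1)}\le C,\qquad\|\nabla\tilde u\|_{L^p(E)}=o(1),\qquad\|\ba(x,\nabla\tilde u)-\zeta\sigma\|_{L^{p'}(B_1)}=o(1).
\]
Testing $\dv\sigma=0$ with the function in \eqref{test} gives
\[
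\Big|\int\zeta\sigma\cdot\nabla\psi\Big|\le C\|\sigma\|_{L^{p'}(Z)}\|\nabla\psi\|_p=o(1)\|\nabla\psi\|_p.
\]
Thus $\dv\ba(x,\nabla\tilde u)=o(1)$ in $W^{-1,p'}(B_1)$. Let $h\in\tilde u+W_0^{1,p}(B_1)$ solve the homogeneous equation. Then $\|\nabla h\|_p\le C$, and $\|\tilde u-h\|_{W^{1,p}}=o(1)$ by \eqref{mono2}. Since $|E|=o(1)$, \eqref{h} follows. The bound for $\|\nabla u-\nabla h\|_{\rho,B}$ follows on using the middle estimate of \eqref{three} on $E$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{compare}]
Let $B=B_1$ and $\lambda=1$. By Lemma~\ref{basic} there is a basic weight $\rho$ with $\|f\|_{\rho,B_{32}}\le C\delta$.

\emph{Types (I) and (II).} By Lemma~\ref{remove} and \eqref{comp}, it is enough to show that $\|\nabla u\|_{\rho,B_{16}}\le C$. Let $32B'\subset B_{32}$. Apply Lemma~\ref{remove} on $2B'$, with a parameter $\tau_1$ and with $\lambda=\|\nabla u\|_{\rho,32B'}+\delta(\tau_1)^{-1}\|f\|_{\rho,32B'}$. Using \eqref{reg} for $h$, and \eqref{comp}, we get
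\begin{equation}\label{RH}
\|\nabla u\|_{\rho,B'}\le C\av{\nabla u}_{s,2B'}+C\tau_1\|\nabla u\|_{\rho,32B'}+C(\tau_1)\|f\|_{\rho,32B'}.
\end{equation}
By doubling there is $k$ such that the means $\av\cdot_s$ and $\|\cdot\|_\rho$ over a ball of radius $r$ in $B_{32}$ are at most $Cr^{-k}$ times the means over $B_{32}$. Hence
\[
Y=\sup\{r^k\|\nabla u\|_{\rho,B_r(x)}:B_{2r}(x)\subset B_{32}\}<\infty.
\]
Cover such a ball $B_r(x)$ by boundedly many balls $B'$ of radius $r/64$ centered in it. Then $64B'\subset B_{32}$, so \eqref{RH} gives $Y\le C\tau_1Y+C(\tau_1)$. Choosing $\tau_1$ small, we obtain $Y\le C$.

\emph{Type (III).} Here $p>n$ and $s=1$. Normalize $\inf_{B_{32}}(k+\M_d\mu)=1$. For $j\ge0$, the set $G_j=B_{32}\cap\{2^j\le k+\M_d\mu<2^{j+1}\}$ can be covered by balls of radii $r_i\le32$ with $\sum r_i^d\le C2^{-j}$. For large $j$ this follows from Vitali's lemma, since only radii below $1$ matter and $\mu(B_{33})\le C$. Also $\|f\|_{L^p(G_j)}\le C2^{j\vartheta/p'}\delta$.

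Since $(1-n/p)p'=d$, H\"older's inequality now yields a partition of $B_{32}$, up to a null set, into sets $E_i$ contained in balls $B^i$ of radii $r_i\le32$, such that
\[
b_i:=r_i^{1-n/p}\|f\|_{L^p(E_i)}\quad\text{satisfy}\quad\sum_ib_i\le C\delta\sum_j2^{-j(1-\vartheta)/p'}\le C\delta.
\]
As $f\in L^p$, we can make the partition finite by merging its tail into one set, with ball $B_{32}$.

For a ball or cube $D\subset B_{32}$ and a set of indices $I$, let $h_{D,I}\in u+W_0^{1,p}(D)$ solve the equation with datum $\sum_{i\in I}\F\chi_{E_i}$. Let $y$ be the difference of two such solutions whose index sets differ by one index $i$, extended by zero. If $E_i\cap D=\emptyset$, then $y=0$. In general $\|\nabla y\|_p\le C\|f\|_{L^p(E_i)}$, so $\osc_{B^i}y\le Cb_i$ by Morrey's inequality. With $m=\sup_{B^i}y$, testing with $(y-m)_+-(-m)_+$ shows that $y\le m$ in $\R^n$. Similarly $y\ge\inf_{B^i}y$. Hence
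\begin{equation}\label{sup}
\|y\|_\infty\le Cb_i.
\end{equation}
In particular $h=h_{B_{32},\emptyset}$ satisfies $\|u-h\|_\infty\le C\delta$, and \eqref{h} follows from \eqref{cacc}.

It remains to compare the gradients. Let $\ell_0$ be the largest power of $2$ not exceeding $1/\sqrt n$, and consider dyadic cubes $Q$ of side $\ell\le\ell_0$ that meet $B_1$. Put $h_Q=h_{8Q,\{i:\,r_i\ge\ell\}}$. If $\ell=\ell_0$, let $\hat h_Q=h$ and $b_Q=\sum_ib_i$. If $\ell<\ell_0$, let $\hat h_Q$ be the function attached to the parent of $Q$, and let
\[
b_Q=\ell^{-1}\sum\{b_i:\ r_i<2\ell,\ E_i\cap17Q\ne\emptyset\}.
\]
By \eqref{sup}, $|u-h_Q|+|u-\hat h_Q|\le C\ell b_Q$ on $8Q$. By \eqref{cacc}, the $L^p$ means of $\nabla h_Q$ and $\nabla\hat h_Q$ over $2Q$ are at most $Cm_Q$, where
\[
m_Q=\av{\nabla u}_{1,8Q}+b_Q+\sum_{r_i\ge\ell}\av{f\chi_{E_i}}_{p,8Q}.
\]
The data of $h_Q$ and $\hat h_Q$ differ only on sets $E_i$ with $r_i\approx\ell$. So their difference has $L^{p'}$ mean at most $Cb_Q^{p-1}$ over $8Q$. Testing both equations with $h_Q-\hat h_Q$ times a cutoff for $Q\subset2Q$ gives
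\[
\av{\nabla h_Q-\nabla\hat h_Q}_{p,Q}\le Cm_Q^{1/p'}b_Q^{1/p}.
\]
Sum over the cubes of side $\ell$. We have $\sum|Q|b_Q\le C\ell^{n-1}\delta$. We also have $\sum|Q|m_Q\le C$, because $\sum_Q|Q|\av{f\chi_{E_i}}_{p,8Q}\le Cr_i^{n-1}b_i$ for $r_i\ge\ell$ by H\"older's inequality. Finally, $h_Q=u$ when $\ell$ is small. Telescoping over the generations gives
\[
\int_{B_1}|\nabla u-\nabla h|\le C\sum_{\ell\le\ell_0}(\ell^{n-1}\delta)^{1/p}\le C\delta^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{approx}]
The constant $L$ is specified in Case 1. Suppose that for some $\e$ the statement fails with $\delta=1/j$ and $T=j$, for all $j\ge2$. Rescale the $j$th counterexample by
\[
m_j=\lambda r,\qquad u_j(x)=u(y+rx)/m_j,\qquad\A_j(x,z,\xi)=\lambda^{1-p}\A(y+rx,z,\lambda\xi),
\]
and put $\ba_j(x,\xi)=\A_j(x,m_ju_j(x),\xi)$. Then $\av{(|\nabla u_j|-L)_+}_{s,B_1}>\e$. For each fixed $R\ge4$, Lemma~\ref{compare} gives solutions $h_j$ of $\dv\ba_j(x,\nabla h_j)=0$ in $B_R$ such that
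\begin{equation}\label{hj}
\av{\nabla h_j}_{p,B_R}\le C,\qquad\nabla(u_j-h_j)\to0\text{ in }L^s(B_R),\qquad u_j-h_j\to0\text{ in measure}.
\end{equation}
After passing to a subsequence, one of the following cases occurs.

\emph{Case 1: $m_j\to0$ or $\omega\equiv0$.} Take $R=4$, and let $c_j$ be a median of $u_j$ on $B_4$. By \eqref{hj} and Poincar\'e's inequality, $u_j-c_j$ is bounded in measure. Hence $\omega(m_j|u_j-c_j|)\to0$ in measure. Put $\bar\ba_j(\xi)=\fint_{B_2}\A_j(x,m_jc_j,\xi)\,dx$. By \eqref{cont} and \eqref{small}, the uniformly bounded functions
\[
\beta_j(x)=\sup_{\xi\ne0}|\xi|^{1-p}|\ba_j(x,\xi)-\bar\ba_j(\xi)|
\]
tend to zero in measure on $B_2$.

Let $v_j\in h_j+W_0^{1,p}(B_2)$ solve $\dv\bar\ba_j(\nabla v_j)=0$. Then $\|\nabla v_j\|_{L^p(B_2)}\le C$, so $|\nabla v_j|\le L$ on $B_1$ for a constant $L=L(n,p,\Lambda,\vartheta)$. By \eqref{mono2} and the higher integrability in \eqref{reg},
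\[
\|\nabla h_j-\nabla v_j\|_{L^p(B_2)}^{\bar p}\le C\Big(\int_{B_2}\beta_j^{p'}|\nabla h_j|^p\Big)^{1/p'}\to0.
\]
Thus $(|\nabla u_j|-L)_+\to0$ in $L^s(B_1)$, a contradiction.

\emph{Case 2: $m_j\ge m>0$ and $M_0<\infty$.} Let $c_j=\fint_{B_R}u_j$. By \eqref{bmo}, $\av{u_j-c_j}_{1,B_R}\le M_0/m$. By \eqref{hj}, the sequence $h_j-c_j$ is then bounded in $L^p(B_R)$, hence uniformly integrable, and $\limsup\av{h_j-c_j}_{1,B_R}\le M_0/m$. Now \eqref{cacc} and \eqref{reg} give
\[
\limsup_j\av{\nabla u_j}_{s,B_1}\le C\limsup_j\osc_{B_2}h_j\le CR^{-\alpha_0}M_0/m.
\]
Letting $R\to\infty$ gives a contradiction.
\end{proof}

\section{Density and gradient estimates}\label{S5}
\subsection{Density estimates and weighted $L^q$ estimates}

\begin{proposition}\label{Lq}
Let $0<q<\infty$ and $w\in A_\infty$. If \eqref{eq}--\eqref{bmo} hold with $\delta$ small enough, then for $B=B_r(x)$, $x\in B_1$, $0<r\le2$,
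\[
\frac1{w(B)}\int_B|\nabla u|^qw\le C\av{\nabla u}_{s,2B}^q+\frac C{w(2B)}\int_{2B}(\cN f)^qw.
\]
\end{proposition}
\begin{proof}
For a cube $Q$, let $B_Q$ be the concentric ball of radius $r_Q=\diam Q$. Cover $B$ by boundedly many cubes $Q_0$ of diameter $r/2$ that meet $B$. Then $B_{Q_0}\subset2B\subset B_5$. Fix $Q_0$, and let $H(y)=\sup_{Q\ni y}\av{\nabla u}_{s,B_Q}$, the supremum being over the dyadic subcubes of $Q_0$. Then $|\nabla u|\le H$ a.e.\ in $Q_0$. All level sets below are taken in $Q_0$.

Let $\e>0$, and take $\delta,T$ from Proposition~\ref{approx}. Let $\lambda>\lambda_0:=(2T)^{n/s}\av{\nabla u}_{s,B_{Q_0}}$. The set $\{H>\lambda\}$ is the union of the maximal cubes $Q$ with $\av{\nabla u}_{s,B_Q}>\lambda$, and these satisfy $2Tr_Q<r_{Q_0}$. For $1\le t\le T$, the ball $tB_Q$ lies in $B_{Q'}$, where $Q'$ is the ancestor of $Q$ with $2tr_Q\le r_{Q'}<4tr_Q$. By maximality, $\av{\nabla u}_{s,tB_Q}\le4^{n/s}\lambda$.

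Suppose that $Q$ contains a point where $\cN f\le\delta\lambda$. Then Proposition~\ref{approx} shows that $g=(|\nabla u|-4^{n/s}L\lambda)_+\chi_{B_Q}$ satisfies $\int g^s\le C(\e\lambda)^s|Q|$. Put $L_1=(1+4^nL^s)^{1/s}$. By maximality again, $\M(g^s)>\lambda^s$ on $Q\cap\{H>L_1\lambda\}$. The weak type $(1,1)$ inequality shows that this set has measure at most $C\e^s|Q|$.

Since $w\in A_\infty$, summing over $Q$ gives, for some $\beta>0$,
\[
w(\{H>L_1\lambda\})\le C\e^\beta w(\{H>\lambda\})+w(\{\cN f>\delta\lambda\})\qquad(\lambda>\lambda_0).
\]
Choose $\e$ so that $C\e^\beta L_1^q\le1/2$. Multiply by $\lambda^{q-1}$, integrate over $(\lambda_0,k)$, absorb the first term on the right, and let $k\to\infty$. This yields $\int_{Q_0}H^qw\le C\lambda_0^qw(Q_0)+C\int_{Q_0}(\cN f)^qw$. Sum over the cubes $Q_0$ and use the doubling property of $w$.
\end{proof}

\subsection{Gradient estimates in weighted Morrey spaces}

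\begin{proof}[\bf Proof of Theorem~\ref{T1}]
Let $Y=\|\cN f\|_{\cM^{q,\varphi}_w(B_5)}$, which we may assume finite. Fix $x\in B_1$, and write $\varphi(r)=\varphi(B_r(x))$ and $\Psi(r)=\sup_{r\le t\le4}\av{\nabla u}_{s,B_t(x)}$. By Proposition~\ref{Lq} it suffices to show that
\begin{equation}\label{goal}
J(r):=\varphi(r)^{1/q}\Psi(r)\le C\big(\|\nabla u\|_{L^s(B_5)}+Y\big)\qquad(0<r\le2).
\end{equation}
For $r\le t\le4$ we have
\[
\cN_{B_t(x)}(f)\le\inf_{B_t(x)}\cN f\le\varphi(t)^{-1/q}Y\le(C_\varphi/\varphi(r))^{1/q}Y.
\]
Put $L_2=(1+L^s)^{1/s}$, and fix $\tau\in(0,1)$ with $L_2(C_\varphi\tau^\alpha)^{1/q}\le1/2$. For $r\le4/T$, apply Proposition~\ref{approx} with $\e=\tau^{n/s}$ and $\lambda=\Psi(r)+\delta^{-1}(C_\varphi/\varphi(r))^{1/q}Y$. It gives $\Psi(\tau r)\le L_2\lambda$. Hence
\[
J(\tau r)\le\tfrac12J(r)+CY\qquad(0<r\le4/T).
\]
For $4\tau/T\le r\le2$ we have $J(r)\le C\varphi(2)^{1/q}\|\nabla u\|_{L^s(B_5)}$. Iteration proves \eqref{goal}.
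\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
Combine Theorem~\ref{T1} and Proposition~\ref{max1}.
\end{proof}

\section{The exact range for power weights}\label{S6}
The obstruction is a dipole that decays almost as slowly as the exponent $\kappa$ permits.

\begin{lemma}\label{example}
For each $\kappa'>\kappa$ there are a field $\A(\xi)$ satisfying \eqref{str} with some $\Lambda$, a datum $\F\in C_c^\infty$, and a bounded solution of $\dv\A(\nabla u)=\dv\F$ in $\R^n$ with $\nabla u\in L^p$, such that
\[
\av{\nabla u}_{1,B_{2t_j}\setminus B_{t_j/4}}\ge c\,t_j^{-\kappa'}
\]
for some $c>0$ and some sequence $t_j\to\infty$.
\end{lemma}
\begin{proof}
For $0<\e<1/4$ let
\[
H(\xi)=|\xi|-(1-\e)\xi_n,\qquad\A=\nabla(H^p/p).
\]
The matrix $\partial_\xi\A=(p-1)H^{p-2}\nabla H\otimes\nabla H+H^{p-1}D^2|\xi|$ is positive definite for $\xi\ne0$, because $\nabla H\cdot\xi=H>0$. By homogeneity, \eqref{str} holds with $\Lambda=\Lambda(n,p,\e)$.

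Let $W=B_1((1-\e)e_n)$ and let $\varrho(x)=\inf\{t>0:x\in tW\}$. The support function of $W$ is $H(-\xi)$. Hence $H(-\nabla\varrho)=1$ and $\nabla H(-\nabla\varrho)=-x/\varrho$. Put $\Gamma(t)=\int_t^1r^{-(n-1)/(p-1)}dr$. Then $\A(\nabla(\Gamma\circ\varrho))=-x/\varrho^n$, which is divergence free away from $0$. So $\Gamma\circ\varrho$ solves the homogeneous equation there.

Choose $g\in C_c^\infty(B_1)$ odd in $x_n$, with $g\ge0$ and $g\not\equiv0$ on $\{x_n>0\}$. Let $\F=-e_n\int_{-\infty}^{x_n}g(x',t)\,dt$, so that $\F\in C_c^\infty$ and $\dv\F=-g$. Let $u$ minimize $\int(H(\nabla u)^p/p-\F\cdot\nabla u)$ among functions with gradient in $L^p(\R^n)$. It is continuous, and it is bounded by the exterior maximum principle in the proof of Theorem~\ref{key}.

The minimizer is unique up to a constant, and the functional is invariant under $u\mapsto-u(x',-x_n)$. So we can take $u$ odd in $x_n$. Testing with $u_-\chi_{\{x_n>0\}}$ gives $u\ge0$ on $\{x_n>0\}$. There $u$ is a nonzero supersolution, so it is positive by the weak Harnack inequality.

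For $0<r\le t$, the ball $W(t,r)=\e te_n+rW$ is centered on the $x_n$-axis and meets it in the interval $(\e(t-r),\e(t-r)+2r)$. In particular it lies in $\{x_n>0\}$. Let $m(t)=\inf_{W(t,t/2)}u>0$ and $t'=t/(2\e)$. Comparing the intervals shows that $W(t',\e t'/2)\subset W(t,t/2)$. The comparison principle in the ring between $W(t',\e t'/2)$ and $W(t',t')$ therefore gives
\[
u(x)\ge m(t)\,\frac{\Gamma(\varrho(x-\e t'e_n)/t')}{\Gamma(\e/2)},\qquad\text{and so}\qquad m(t')\ge\frac{\Gamma(1/2)}{\Gamma(\e/2)}\,m(t).
\]
With $t_j=(2\e)^{-j}$ we obtain $m(t_j)\ge m(1)t_j^{-\beta}$, where
\[
\beta=\frac{\log(\Gamma(\e/2)/\Gamma(1/2))}{\log(1/(2\e))}\longrightarrow\max\Big\{0,\frac{n-p}{p-1}\Big\}=\kappa-1\qquad(\e\to0).
\]
Fix $\e$ so that $\beta+1\le\kappa'$. The annulus $B_{2t_j}\setminus B_{t_j/4}$ contains the upper half of $W(t_j,t_j/2)$, and $u$ has mean zero over it. Poincar\'e's inequality finishes the proof.
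\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T3}]
(a)$\Rightarrow$(b). The weights $w_R$ are in $A_\infty$ and satisfy $w_R(B)\approx|B|\sup_Bw_R$, uniformly in $R$. So $\varphi(B_r(x))=r^{-\nu}w_R(B_r(x))$ lies in $\mathcal B_+$ with $\alpha=n-\nu$ and a uniform constant, and $\varphi(B_2(x))\le C$. Apply Theorem~\ref{T1} and Proposition~\ref{max2}.

(b)$\Rightarrow$(c). Fix $T>0$. For small $t$, apply (b) with $R=tT$ to the solution $tu(x/t)$. After changing variables we get
\[
\|\nabla u\|_{X(w_T,B_{1/t})}\le Ct^{\frac np-\frac{n-\nu}q}\|\nabla u\|_{L^p(\R^n)}+C\|f\|_{X(w_T,\R^n)}.
\]
Let $t\to0$, multiply by $T^{\gamma/q}$, and let $T\to\infty$. Since $T^\gamma w_T$ increases to $|x|^\gamma$, this gives (c).

(c)$\Rightarrow$(a). If (a) fails, choose $\kappa'>\kappa$ with $\gamma>\nu+\kappa'q-n$. The solution in Lemma~\ref{example} satisfies
\[
t_j^{-\nu}\int_{B_{2t_j}}|\nabla u|^q|x|^\gamma\ge c\,t_j^{\gamma+n-\nu-\kappa'q}\to\infty.
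\]
Its datum is bounded and has compact support, so the right side in (c) is finite. Hence (c) fails, and the last assertion of the theorem is proved as well.
\end{proof}

\end{document}
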